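# Vineyards of plane curves are universal and undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** As a point moves around a loop in the plane, the persistence diagram of its distance function on a fixed curve traces a closed vineyard. We prove that every closed braid is the vineyard of a smooth Jordan curve along a simple loop, with no spurious vines. We then construct a generic strictly convex curve for which it is undecidable whether a given vineyard occurs along some loop. The first result solves the planar realization problem of Chambers, Fillmore, Mukherjee, Roy, Stephenson and Wintraecken. The second proves their NP-hardness conjecture in a much stronger form.

## 1. Introduction

### Setting

Let f be a continuous function with finitely many local extrema on a circle or an interval. Write Dgm(f) for the multiset of finite bars (b,d), b<d, of its degree-zero sublevel persistence. The *length* of a bar is d−b. For a smooth Jordan curve M⊂ℝ² and p∈ℝ², let Dgm_M(p) be the diagram of x↦|x−p|² on M. This function is Morse exactly when p is off the focal set of M. The *closed vineyard* of a continuous loop γ is the family Dgm_M(γ(t)), t∈S¹.

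Suppose each Dgm_M(γ(t)) consists of exactly N bars, all distinct. By stability [CEH] the bars move continuously, so they determine a conjugacy class in the braid group B_N. We say that M *realizes* the braids in this class. It realizes them *simply* if γ can be taken to be a smooth simple loop bounding a closed disc that misses the focal set.

Following [C3], two closed vineyards are *strongly equivalent* if they correspond, with multiplicities, under a map (t,z)↦(φ(t),ψ_t(z)) of S¹×{b≤d}. In [C3] this map is a diffeomorphism. Our results hold whether it is required to be a diffeomorphism or only a homeomorphism.

### Previous work

Monodromy of persistence diagrams was found in two-parameter persistence in [CEF], and in the persistent homology transform in [A+]. Chambers, Fillmore, Stephenson and Wintraecken [C1] proved that every link is a sublink of a vineyard of a submanifold of ℝ^d, for d≥3. Their vineyards contain additional components. For plane curves, [C2] identifies the singularity responsible for local monodromy, and [C3] gives a finite list of moves by which vineyards change.

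Two of the problems in the final section of [C3] are the following.

1. Find a given knot or link in the vineyard of a plane curve.
2. Given a curve M and a closed vineyard V, decide whether some loop, possibly self-intersecting, has vineyard strongly equivalent to V. This is conjectured to be NP-hard.

### Results

**Theorem A.** Every braid β∈B_n is realized simply by some smooth Jordan curve in the plane.

By Alexander's theorem, every link is therefore the entire vineyard of a plane curve.

**Theorem B.** There are an integer N and a nonempty C^∞-open set 𝒰 of strictly convex plane curves with the following property. For every recursively enumerable language X, there is a polynomial-time map from strings x to braid words β_x∈B_N such that, for every M∈𝒰:

- if x∈X, then M realizes β_x simply, with smooth vines;
- if x∉X, then no continuous loop has vineyard strongly equivalent to the closure of β_x.

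So Problem 2 is NP-hard and undecidable for one fixed convex curve. This holds whether or not the loops are required to be simple. Since 𝒰 is open, it contains curves that are generic in the sense of [BGG]. It also contains real algebraic curves, whose support functions are trigonometric polynomials with rational coefficients.

Theorem B follows from a geometric theorem and an algebraic one. We regard B_n as a subgroup of B_N by adding trivial strands. We write P_n for the pure braid group and μ for the mirror automorphism σ_i↦σ_i⁻¹.

A *band twist* is a conjugate of σ_1², that is, the Dehn twist about the boundary of a neighbourhood of an arc joining two marked points. These two points are its *ends*. Band twists with the same ends are conjugate in P_n. A *bipartite twist group* is a subgroup of P_n generated by a finite nonempty set of band twists whose pairs of ends form a bipartite graph.

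**Theorem C.** Let H≤P_n be a bipartite twist group and let c,d∈H. There are N≥n and a nonempty open set of strictly convex curves M such that:

1. M realizes β∈B_N if and only if β is conjugate to an element of H;
2. for every h∈H, the curve M realizes hdh⁻¹c∈B_N simply, with smooth vines.

**Theorem D.** Let Q_0 be a finitely presented group. There are a bipartite twist group H≤P_27, elements c,d∈H, and a linear-time map w↦β_w∈P_27 on words in the generators of Q_0, such that:

1. if w=1 in Q_0, then β_w=hdh⁻¹c for some h∈H;
2. if w≠1 in Q_0, then none of β_w^{±1}, μ(β_w)^{±1} is conjugate into H in any B_N with N≥27.

Subgroups of braid groups with undecidable membership problem are classical [Mi, Ma]; see [K] for recent results. That fact alone does not suffice here. Over a simply connected region with a constant number of bars, monodromy is generically generated by loops around collisions of two bars. So we need subgroups generated by twists, and Theorem D provides them.

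**Extended persistence.** The papers [C1–C3] use extended persistence. For a circle, this adds the point (min f, max f) and reflected copies below the diagonal. Whenever that point is distinct from the other bars it is strictly the longest, so it contributes one trivial strand. Theorems A and B hold in that convention with this strand added.

Notation introduced in Sections 3, 4 and 5 is local to each section.

## 2. Two lemmas

**Lemma 1.** Let f be a function on the circle as above. Let J be an arc such that f|J attains its minimum and maximum at the two endpoints. Obtain f̄ by replacing f|J with a monotone function having the same endpoint values. Then

Dgm(f) = Dgm(f̄) ⊔ Dgm(f|J).

*Proof.* At levels below min f|J, the sublevel set misses J. At levels at least max f|J, it contains J. At intermediate levels, it is the wedge, at the low endpoint, of its part in J and its part outside the interior of J. Hence H_0({f≤a}) is naturally the direct sum of H_0({f̄≤a}) and the reduced H_0 of {f|J≤a}. ∎

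In particular, suppose four consecutive extrema, read in either direction, have values b′,d,b,d′ with b′≤b<d≤d′. Then (b,d) is a bar, and the other bars are found by *cancelling* the two middle extrema.

Write u(θ)=(cos θ, sin θ). For a smooth 2π-periodic function ρ, put

F_p(θ) = ρ(θ) − ⟨p,u(θ)⟩, p∈ℝ².

**Lemma 2.** For large R, the function R+ρ is the support function of a strictly convex curve M. For every p, the squared distance from p to M is Morse exactly when F_p is. Moreover, Dgm_M(p) is the image of Dgm(F_p) under (b,d)↦((R+b)²,(R+d)²). One R works for a whole neighbourhood of ρ.

*Proof.* Put h=R+ρ, with R so large that h+h″>0. The curve is x(θ)=hu+h′u′. With g=R+F_p we have

|x−p|² = g²+g′², (g²+g′²)′ = 2(h+h″)F_p′.

So the two functions have the same critical points, the same degeneracies and the same intervals of monotonicity. There is R_0, independent of R, such that F_p has only two critical points when |p|≥R_0. For such p both diagrams are empty. For |p|≤R_0 and large R we have g>0. The critical values then correspond under the increasing map a↦(R+a)². ∎

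Thus M and the family F_p give the same braid along every loop.

## 3. Proof of Theorem A

We use distance rather than squared distance, which does not affect braids. Choose 0<α_1<…<α_n<π and put u_i=u(α_i).

**The curve.** There is a Jordan curve with the following two properties.

- The distance from the origin has exactly 2n+2 critical points, all nondegenerate. In cyclic order they are x_0,y_1,x_1,…,y_n,x_n,y_0, with values 1,3,2,…,3,2,4.
- For i≥1, near x_i=2u_i the curve is the circle of radius 3 about −u_i. Near y_i=−3u_i it is the circle of radius 2 about −u_i.

To obtain it, start with a polar graph having the first property. Apply a map (r,θ)↦(r,h_r(θ)), where h_r is a smooth family of orientation-preserving circle diffeomorphisms. By the Morse lemma, a local change of angle carries the graph near each x_i, i≥1, to the required arc. The α_i are in the correct cyclic order, so these germs extend to a circle diffeomorphism. Use it as h_r for r near 2, do the same for r near 3, and interpolate.

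Choose numbers A_i with A_{i+1}−A_i=|u_{i+1}−u_i|. For small δ>0, perturb the curve so that the two radii become 3+δA_i and 2−δA_i. For p near the origin, the distance function is Morse. Its critical values near x_i and y_i are

b_i(p) = 3+δA_i−|p+u_i|, d_i(p) = 5−b_i(p).

Put p=δz. As δ→0,

(b_{i+1}−b_i)/δ → |u_{i+1}−u_i|·(1−⟨z,ν_i⟩)

in C¹ on bounded sets. Here the ν_i=(u_{i+1}−u_i)/|u_{i+1}−u_i| are distinct unit vectors.

Fix a small η>0 and then a small δ. In the disc B={|z|≤1+η}, the sets C_i={b_i≥b_{i+1}} are disjoint caps. Each is cut off by an arc L_i that is C¹-close to the chord ⟨z,ν_i⟩=1. Throughout B we have b_i<b_j whenever j≥i+2.

**The loop.** Write β=σ_{i_1}^{e_1}⋯σ_{i_k}^{e_k} with e_l=±1. Take an embedded spiral with k+1 turns in the annulus 1+η/3<|z|<1+2η/3. Let γ be the smooth boundary of a thin neighbourhood of the spiral, chosen transverse to the L_i. This is a simple loop. Every turn meets every cap, so we can select k visits of γ to the caps C_{i_1},…,C_{i_k}, in this order.

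**Prescribing the deaths.** On L_i we have d_i=d_{i+1}. Perturb the arc near y_i by adding εφ_i(ϑ) to its radius, where ϑ is the angle about −u_i. Differentiating the critical value gives

d_i(p) = 5−b_i(p)+εφ_i(ϑ_i(p))+O(ε²), where ϑ_i(p)=arg(−u_i−p).

The direction of L_i is close to u((α_i+α_{i+1})/2), which is not parallel to u_{i+1}. So ϑ_{i+1} is injective on L_i. Choose φ_1,φ_2,… successively and then take ε small. In this way we can prescribe the sign of d_{i+1}−d_i independently at each of the finitely many points of γ∩L_i, for all i.

**Reading the braid.** Outside the caps we have b_1<…<b_n. Cancelling (y_n,x_n), then (y_{n−1},x_{n−1}), and so on, shows that the bars are (b_j,d_j).

In C_i, cancel in the same way down to j=i+2. Then x_i is the highest remaining minimum, and it cancels with its lower neighbour. So the bars in C_i are

(b_i, min(d_i,d_{i+1})), (b_{i+1}, max(d_i,d_{i+1})), and (b_j,d_j) for j≠i,i+1.

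Along γ the births are distinct except on the arcs L_i, where the two deaths concerned are distinct. We therefore get an n-braid, which we read by projecting to the birth axis. There are two cases at a point of γ∩L_i.

- If d_i>d_{i+1}, the bar that dies later is born earlier on both sides of L_i. There is no crossing.
- If d_i<d_{i+1}, the bar that dies later is born later outside C_i and earlier inside it. Entering C_i contributes σ_i, in which the left point passes below the right one. Leaving C_i contributes σ_i⁻¹.

At the l-th selected visit, prescribe the second case at the entry if e_l=1, and at the exit if e_l=−1. Prescribe the first case everywhere else. The resulting braid is β. Since B misses the focal set, the realization is simple. ∎

The conclusion survives small perturbations of the curve and the loop, so both can be taken generic.

## 4. Proof of Theorem D

The plan is to place a version of Mihailova's fibre product [Mi] inside a group generated by band twists, on which two homomorphisms agree. We write [a,b]=aba⁻¹b⁻¹.

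Let Q_0=⟨g_1,…,g_m | r_1,…,r_k⟩ and Q=Q_0∗⟨g_0⟩, with g_0 of infinite order. Let 𝔽 be the free group on g_0,…,g_m. The centralizer of g_0 in Q is ⟨g_0⟩. Hence, for w∈Q_0,

[[w,g_0],g_0]=1 in Q ⟺ w=1. (1)

### 4.1 A representation

In P_5 put

s=σ_1², x=σ_2², y=σ_3², t=σ_4², x̄=σ_2σ_1²σ_2, ȳ=σ_3σ_4²σ_3.

Let κ:P_5→P_4 forget the third strand. Its kernel F is free on x,x̄,y,ȳ. Put Γ=F⋊⟨s,t⟩, where ⟨s,t⟩≅ℤ².

The product sx̄ is the full twist on the first three strands. So s acts on ⟨x,x̄⟩ as conjugation by x̄⁻¹. It also commutes with y and ȳ. The symmetric statements hold for t. Consequently, elements q(s),q(t),q(x),q(y) of any group define a homomorphism q on Γ, with q(x̄)=q(s)⁻¹ and q(ȳ)=q(t)⁻¹, provided that

[q(s),q(t)] = [q(s),q(y)] = [q(t),q(x)] = 1. (2)

We use a variant of the Neumann–Neumann wreath product embedding [NN]. Embed Q in A=Sym(ℕ), in which every element is a commutator [O]. Write each g_i as [a_i,a_i′]. Write each a_i and each a_i′ in the form [[·,·],[·,·]]. Assign the 8(m+1) entries, one each, as the values f(10),f(10²),…,f(10^{8(m+1)}) of a function f:ℤ→A. Put f(−j)=f(j)⁻¹ at these points, and f=1 elsewhere.

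Let Ω⊂ℤ² be the union of the two coordinate axes, and let G=A^Ω⋊Sym(Ω). Identify A with the functions supported at the origin. Define q:Γ→G as follows.

- q(x) shifts the horizontal axis by one and fixes all other points. Likewise q(y) shifts the vertical axis.
- q(s) is the function equal to f on the horizontal axis and to 1 elsewhere. Likewise q(t) is f on the vertical axis.

Since f(0)=1, the relations (2) hold. The automorphism μ inverts all six generators of Γ. So, with ι the central reflection of Ω,

q(μ(g)) = ι q(g) ι⁻¹ for all g∈Γ. (3)

Put s_j=x^{−j}sx^j. On the horizontal axis, q(s_j) is the function i↦f(i+j). Let j≠l be two of the chosen powers of 10. Then both i+j and i+l lie in the support of f only if i=0 or i=−j−l. For four distinct powers j,l,j′,l′ we have j+l≠j′+l′. Hence q([[s_j,s_l],[s_{j′},s_{l′}]]) is supported at the origin, with value [[f(j),f(l)],[f(j′),f(l′)]].

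This gives double commutator words U_i(s,x) and U_i′(s,x) that q maps to a_i and a_i′. The same words in t,y have the same images. Define homomorphisms e,e′:𝔽→F by

e(g_i)=[U_i(s,x),U_i′(s,x)], e′(g_i)=[U_i(t,y),U_i′(t,y)].

Both qe and qe′ equal the projection 𝔽→Q⊂A.

Let R be the subgroup generated by the F-conjugates of s and t, and let K=F∩ker q. Both are normal in Γ. The elements U_i(s,x) and U_i(t,y) lie in F∩R and differ by an element of K∩R. The same holds for U_i′. Since K∩R is central in R modulo [K,R], we obtain

e(g_i) ≡ e′(g_i) mod [K,R]. (4)

### 4.2 A twist group on six strands

Let π,π′:P_6→P_5 forget strand 4 and strand 3, respectively. Then κπ=κπ′. Put Γ̂=π⁻¹(Γ)=π′⁻¹(Γ), and define χ=qπ and χ′=qπ′ on Γ̂.

Let L be the group generated by all band twists in Γ̂ that have ends {1,2}, {3,4} or {5,6} and on which χ and χ′ agree.

**Lemma 3.** If g∈Γ̂ has π(g),π′(g)∈R and π(g)≡π′(g) mod [K,R], then g∈L.

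*Proof.* The kernel of π′ is the free group of pushes of the third point. The map π sends it onto F by killing the loop around the fourth point. So the kernel of (π,π′) is generated by conjugates of σ_3², and it lies in L. It therefore suffices to work with the image L̄ of L in Γ×Γ.

By the same observation and its symmetric version, the image of Γ̂ contains F×F. So for a,a′∈F, the pair (asa⁻¹,a′sa′⁻¹) is the image of a band twist with ends {1,2}. It lies in L̄ whenever q(a)=q(a′). The same holds for t.

Multiplying such pairs gives (ara⁻¹,r)∈L̄ for all a∈K and r∈R. Thus L̄ contains both the diagonal of R and [K,R]×1. ∎

Lift e to ê:𝔽→⟨σ_1²,σ_2²⟩≤P_6 using the same words. Lift e′ to ê′:𝔽→⟨σ_5²,σ_4²⟩ by replacing t,y with σ_5²,σ_4². The images of ê and ê′ commute. All their linking numbers vanish, and

(π,π′)ê=(e,1), (π,π′)ê′=(1,e′).

By (4) and Lemma 3, L contains the elements d_i=ê(g_i)ê′(g_i). It also contains the elements ê([r_j,g_i]), because e(r_j)∈K and e(g_i)∈R.

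These finitely many elements are products of finitely many of the twists generating L, and their inverses. Let H_6 be generated by those twists together with σ_1²,σ_3²,σ_5². Then

χ=χ′ on H_6. (5)

We have d_iê(v)d_i⁻¹=ê(g_ivg_i⁻¹) for v∈𝔽. So H_6 contains the image under ê of the normal closure of the [r_j,g_i]. Modulo that normal closure, every consequence of the relators is central. Hence

w=1 in Q_0 ⟹ ê([w,g_0])∈H_6. (6)

### 4.3 Controlling conjugation

For i=1,…,6, add i new strands. For each of these, add one band twist whose ends are that strand and strand i. Let H≤P_27 be generated by H_6 and these 21 twists.

The graph 𝒢 formed by the pairs of ends is a forest, so H is a bipartite twist group. Each vertex i≤6 has degree i+1, and the other vertices are leaves. So every automorphism of 𝒢 fixes 1,…,6.

Let τ be the product of σ_1²σ_3²σ_5² and the 21 new twists. Put

β_w=ê([[w,g_0],g_0])·τ, d=d_0, c=d_0⁻¹τ.

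If w=1, then h=ê([w,g_0]) lies in H by (6), and β_w=[h,d_0]τ=hdh⁻¹c. This proves part 1.

For part 2, inverses can be ignored because H is a group. Let β be β_w or μ(β_w), and suppose gβg⁻¹∈H for some g∈B_N.

The graph of nonzero linking numbers of β is 𝒢. For any element of H, that graph is a subgraph of 𝒢. So the permutation of g induces an automorphism of 𝒢, and it fixes 1,…,6. Forget all other strands, keeping the same notation. We now have g,β∈P_6 with gβg⁻¹∈H_6.

In P_4 we have κπ(β)=(σ_1²σ_3²)^{±1}. Its conjugate by κπ(g) lies in ⟨σ_1²,σ_3²⟩ and has the same linking numbers, so the two are equal. Thus κπ(g) commutes with σ_1²σ_3², and so preserves the two twisting curves [FM, Ch. 3].

These curves cut the disc into two twice-punctured discs and a pair of pants. The pure mapping class groups of these pieces are generated by boundary twists. So κπ(g) lies in the group generated by σ_1², σ_3² and the central full twist. After multiplying g by a power of the central full twist of P_6, we may assume g∈Γ̂.

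By (5), χ(β) and χ′(β) are then conjugate in G. By (3), whichever choice of β was made, it follows that

[[w,g_0],g_0]·q(s)q(t) and q(s)q(t)

are conjugate in G. Conjugate elements of A^Ω have supports of equal size. The support of q(s)q(t) is finite and misses the origin. Therefore [[w,g_0],g_0]=1 in Q, and w=1 by (1). ∎

## 5. Proof of Theorem C

By Lemma 2 it suffices to construct ρ. We add three kinds of narrow spikes to ρ′.

- *Main spikes* create n bars whose monodromy group over a certain disc Δ is H.
- *Slit spikes* raise the number of bars along rays issuing from the unwanted collisions.
- *Fence spikes* ensure that there are too few bars outside a small triangle.

### 5.1 Bipartite twists

After conjugating H, each generator has one end in {1,…,a} and one in {a+1,…,n}. Call these strands *negative* and *positive*, respectively. Draw the negative points in an upper horizontal row and the positive points in a lower row. Let t_ij be the band twist about the straight segment from the positive point i to the negative point j. Let Λ be the group generated by the t_ij.

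**Lemma 4.** For i positive and j negative, every band twist with ends i,j is conjugate to t_ij by an element of Λ.

*Proof.* Bend the rows slightly so that the points are in convex position. The twists about the chords are Artin's generators of P_n. So P_n is generated by Λ and the pure braid groups P_+ and P_− of the two rows.

Let g∈P_+. Both t_ij and gt_ijg⁻¹ push j once around i, inside a disc containing only j and the positive points. They are therefore conjugate in the group of pushes of j in that disc. That group is generated by the twists t_{i′j}. The symmetric argument applies to P_−.

So conjugation by any element of Λ, P_+ or P_− carries each t_ij to a Λ-conjugate of itself. It follows that Λ is normal and that the same holds for every element of P_n. ∎

Fix a list τ_1,…,τ_k of generating twists of H and their inverses, made of four consecutive nonempty blocks. The first three blocks have products d⁻¹, d and c. The fourth generates H.

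### 5.2 The background function and spikes

Put p_0=(1,0), and set

ω_±=±π/8, ω_0=π/2, (ω_1,ω_2,ω_3)=(3π/4, π, 5π/4), (ε_1,ε_2,ε_3)=(1,−1,1).

Choose a smooth function f on the circle such that:

- f=−cos θ on [−π/4,3π/5];
- f has exactly four critical points, which are nondegenerate and have distinct values;
- f(ω_m)=m, ε_m f′(ω_m)>0 and ε_m(f′+f‴)(ω_m)<0 for m=1,2,3.

Start with ρ=f+cos θ, so that F_{p_0}=f. Write V=ρ′+ρ‴. Note that V=F_p′+F_p‴ for every p.

Choose a small closed disc D about p_0, and small closed intervals I_±,I_0,…,I_3 about the six angles, so that for p∈D:

- F_p has four critical points, nondegenerate and with distinct values, and none lies in these intervals;
- its values on I_−∪I_+, I_0, I_1, I_2, I_3 lie in five disjoint ranges, in increasing order;
- |F_p′|∈(1/4,1/2) on I_±, F_p′∈(3/4,5/4) on I_0, and ε_mV<0 on I_m for m=1,2,3.

The vectors −ε_mu′(ω_m) positively span ℝ². Put

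y_m(p)=⟨p−p_0,−ε_mu′(ω_m)⟩, W(r)={p : y_m(p)≤r for m=1,2,3}.

For r>0, W(r) is a triangle about p_0. Fix r_0>0 with W(2r_0)⊂int D.

Let ζ(ξ)=exp(1−1/(1−ξ²)) for |ξ|<1, and ζ=0 otherwise. On (−1,1), its only critical point is a nondegenerate maximum of value 1. There ζ″ is a positive function times 3ξ⁴−1.

Let θ_* be interior to one of the six intervals, and let ε be the sign of F_p′ there. To insert a *spike* at θ_* with profile ζ_* and width w, add −εζ_*((θ−θ_*)/w) to ρ′. Restore periodicity by adding to ρ′ an O(w) multiple of a fixed bump supported in (3π/2,7π/4). Keep ρ(−π/4) fixed.

Before its width is chosen, each spike is assigned its own closed subinterval J about θ_*. These subintervals are pairwise disjoint. As w→0, the change in ρ tends to zero uniformly, and it tends to zero in C^∞ outside J. For small w and p∈D, the function F_p|J therefore has its extreme values only at the endpoints. Call Dgm(F_p|J) the *cluster* of the spike.

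The main spikes will be those in I_±. For small widths, Lemma 1 and stability give:

**(P1)** For p∈D, the diagram Dgm(F_p) consists of the clusters and one further bar. That bar is longer than all the others and depends smoothly on p. The births of different non-main clusters lie in disjoint intervals, above the births of the main clusters.

Each property (P1)–(P5) will survive C^∞-small perturbations of ρ. This is because each follows from inequalities with a uniform margin, from transversality, or from bounds on numbers of zeros, counted with multiplicity, in compact families. We always choose a new parameter small enough to preserve the properties already arranged.

### 5.3 Main spikes

Choose distinct angles θ_i near ω_+ for the positive strands, and θ_j near ω_− for the negative strands. Choose them so that the numbers (θ_i+θ_j)/2 are distinct and very close to 0. Write ψ=arg p. The background value and absolute slope at any one of these angles θ_i are

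ℓ_i(p)=−|p|cos(θ_i−ψ), λ_i(p)=|p| sin|θ_i−ψ|.

Use a profile ζ_* that, like ζ, has maximum 1 and nonzero derivative wherever 0<ζ_*<1. In the coordinate ξ=(θ−θ_i)/w we have

εF_p′=λ_i(p)−ζ_*(ξ)+O(w),

with the error measured in C¹. So for small w the spike has exactly two critical points, both nondegenerate. They give a single bar z_i(p), which is smooth in p. Uniformly on D, as w→0,

birth of z_i → ℓ_i(p), (length of z_i)/w → Y_{ζ_*}(λ_i(p)), (7)

where Y_{ζ_*}(λ)=∫max(ζ_*−λ,0)dξ.

Strands of the same sign have distinct values ℓ on D. For i positive and j negative, ℓ_i=ℓ_j exactly on the *wall* ψ=(θ_i+θ_j)/2. On this wall we also have λ_i=λ_j. Their common value λ is strictly monotone along the wall.

In the sector below all the walls, the negative strands precede the positive ones in order of ℓ. Label the angles so that the order there is 1,…,n.

**Signed walks.** Consider a walk through consecutive sectors that starts and ends in this lowest sector. At each wall crossing choose a *sign*, which specifies the longer of the two bars. In the coordinates (birth, length), these choices determine a braid word. Call a sign *standard* if the negative bar is the longer.

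With standard signs the motion is that of two sliding rows, and the segment from i to j never meets another point. So t_ij^{±1} is obtained as follows: walk to its wall with standard signs, cross it, cross back with the other sign, and return with standard signs. Thus every element of Λ is the word of a closed signed walk.

By Lemma 4, each τ_l therefore arises as follows. Follow a signed walk ending in a wall crossing, which we call *special*, and retrace it with the same signs. The resulting word is trivial. It becomes τ_l when the sign of the outgoing special crossing is switched. Concatenate these k out-and-back walks.

Draw a smooth graph p_2=g(p_1) in int W(r_0) that follows the concatenated walk from left to right, crossing the walls transversally. Move its crossing points slightly so that their values of λ are all distinct.

Choose a small smooth function φ, compactly supported in (0,1), as follows.

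- At an ordinary crossing, φ(λ) is positive if the sign is standard and negative otherwise.
- At a special crossing, φ(λ) has a simple zero. Along the wall, it has the sign given by the previous rule just above the graph, and the opposite sign just below.

Give the positive spikes the profile ζ. For the negative spikes, describe the right flank of ζ as ξ=ξ_+(λ), and replace it by ξ=ξ_+(λ)−φ′(λ). For small φ this is a profile ζ̃ of the required kind, and

Y_{ζ̃}=Y_ζ+φ. (8)

**The disc.** Let Δ be a thin closed strip |p_2−g(p_1)|≤η about the graph. Cut it by vertical segments into boxes. Each box meets exactly one wall, in a short segment from its top edge to its bottom edge. Now choose the common width of the main spikes small.

By (7), births are distinct on the vertical sides of the boxes. Within a box, only one adjacent pair of births can coincide, and only near the wall. By (7) and (8), no two bars coincide in an ordinary box. The top edge of Δ reads the signed walk. The bottom edge of a special box reads its crossing with the sign switched.

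Take the top left corner of Δ as base point. The *lasso* of a box follows the top edge to that box, goes around it counterclockwise, and returns. The lasso of the l-th special box has monodromy τ_l.

A loop within that box gives a pure braid on one adjacent pair of strands. Transported to the base point, it therefore gives a power of τ_l. By van Kampen's theorem, the monodromy group over Δ is exactly H.

Finally, as p ranges over D, the 2n critical points stay in disjoint compact intervals. Adding to ρ a small function that is constant on each of these intervals translates the z_i by arbitrary small vectors. By Sard's theorem, we may assume that 0 is a regular value of every z_i−z_j. We have arranged:

**(P2)** The set Z⊂D where two main bars coincide is finite. It meets Δ only in the interiors of special boxes. The monodromy π_1(Δ∖Z)→P_n of the main bars has image H, and sends the special lassos to τ_1,…,τ_k.

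Inserting the remaining spikes does not change ρ on I_±.

### 5.4 Slit spikes

For each q∈Z∖Δ we insert one spike in I_0, so as to obtain:

**(P3)** There is a closed ray Σ_q, starting at q and missing Δ, with the following properties. On D the cluster has either one bar or two bars of different lengths. On a neighbourhood of Σ_q∩D it has two bars. On Δ it has one bar, and its interval contains exactly two critical points, both nondegenerate.

When a later perturbation moves q slightly, we translate Σ_q with it.

A vertical line meets Δ in an interval or not at all. So one of the two vertical rays from q misses Δ. Suppose it is the downward one. Choose J so close to π/2 that the ray q−ℝ_{≥0}u(θ) misses Δ for every θ∈J.

Insert a spike with profile 2ζ. For small width and p∈D, the function F_p has exactly two critical points in J, a nondegenerate maximum and a nondegenerate minimum. The minimum lies in the interior of a fixed interval J⁺ on which F_p″>0 for all p∈D.

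Let θ* be this minimum for p=q, and put A=F_q″(θ*)>0. Write p=q+s·u(θ*)+s′·u′(θ*). Then

F_p′(θ*)=−s′, F_p″(θ*)=A+s.

Let Σ_q={s′=0, s≤0}. Choose η′>0 so that s>η′ at every point of Δ with s′=0.

Let S(ξ)=ξζ(ξ). This function is odd, and

S′=ζ·(1−2ξ²/(1−ξ²)²) on (−1,1).

So S′ has a nondegenerate maximum S′(0)=1, and S″≠0 at every other point where S′>0. For small v>0, add

−(A+η′)·v·S((θ−θ*)/v)

to ρ′. This term has integral zero and size O(v). For |ξ|≤1 the new function satisfies

F_p″(θ*+vξ)=A+s−(A+η′)S′(ξ)+O(v), (9)

where the error is O(v) in C² as a function of ξ. We check (P3).

- *On D.* Here A+s is bounded below by a positive constant. By (9), F_p″ has at most two zeros in J⁺, counted with multiplicity, so F_p′ has at most three. The cluster therefore has one or two bars. By stability, a second bar has length O(v²), so it is shorter than the first.
- *On Σ_q∩D.* Here θ* is a critical point with second derivative s−η′<0. So J⁺ contains two local minima, and the cluster has two bars. This persists nearby.
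- *On Δ.* For some c_0>0, every point of Δ has |s′|≥c_0 or s≥η′+c_0. In the first case, the modified interval contains no critical point when v is small. In the second case, F_p″>0 throughout J⁺. In both cases J⁺ contains exactly one critical point, and it is nondegenerate.

If it is the upward ray that misses Δ, use the maximum instead of the minimum and reverse the signs.

### 5.5 Fence spikes

Add to ρ a small generic combination of cos 2θ and sin 2θ. By Sard's theorem, V then has only simple zeros. Let C_0 be their number.

Choose r and δ>0 with r_0<r−δ<r+δ<2r_0, such that the three closed strips |y_m−r|≤δ miss Z. Put c_m=ε_mF′_{p_0}(ω_m)+r. Then ε_mF_p′(ω_m)−c_m=y_m(p)−r for all p. Shrink I_1,I_2,I_3 so that:

(a) if p∈D and y_m(p)≤r−δ, then 0<ε_mF_p′<c_m−δ/2 on I_m;

(b) if p∈ℝ²∖W(r+δ), then for some m we have ε_mF_p′>c_m+δ/2 on I_m.

Condition (b) can be met uniformly in p, for two reasons. First, outside W(r+δ), the quantity max_m y_m(p)−r−δ/2 is at least a fixed positive multiple of 1+|p|. Second, |F_p′(θ)−F_p′(ω_m)|≤C(1+|p|)|θ−ω_m| for a constant C.

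Put K=C_0+3. Insert K narrow spikes with profile c_mζ in each I_m, m=1,2,3. Let

N = n + 1 + (number of slit spikes) + 3K.

For p∈D, on a fence spike, ε_mF_p′ equals a positive constant minus c_mζ(ξ), up to O(w) in C². So it has at most two zeros, counted with multiplicity. Together with (a), this gives:

**(P4)** On D each fence cluster has at most one bar. If y_m(p)≤r−δ, each cluster in I_m has exactly one bar, coming from two nondegenerate critical points.

It remains to control the rest of the plane.

**(P5)** For p∉W(r+δ), the diagram Dgm(F_p) has fewer than N bars.

*Proof.* A fence spike changes ε_mV, which was negative on I_m, by −c_m(ζ+ζ″/w²). The result is still negative wherever ζ″≥0. On a fixed neighbourhood of the interval where ζ″<0, the function w²ε_mV converges in C¹ to −c_mζ″. So each narrow fence spike creates exactly two zeros of V, both simple. The C_0 old zeros remain simple, and there are no others.

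On an arc of length less than π centred at θ_0, put h=cos(θ−θ_0)>0. Then

(h²(F_p′/h)′)′=hV.

By Rolle's theorem, F_p′ has at most two more zeros than V on such an arc. In particular, every F_p has finitely many critical points.

Let p∉W(r+δ). By (b), some I_m contains no critical point of F_p. Its complement contains 4K+C_0 zeros of V, and can be divided into three arcs of length less than π. So F_p has at most 4K+C_0+6 critical points. It therefore has at most 2K+C_0/2+3<N bars. ∎

### 5.6 The realized braids

Let ρ be the function just constructed, or any sufficiently small perturbation of it.

Consider a loop in D along which the main bars are distinct and each cluster has a constant number of bars. By (P1), the longest bar can be pulled away from the others, and the non-main clusters are separated by their births. Within such a cluster, two bars always have different lengths. So the braid of the whole diagram is conjugate to the braid of the main bars with trivial strands added.

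On Δ every cluster has exactly one bar, which is smooth in p, and F_p is Morse. There are N bars in total. By (P2), every element of H is realized.

Conversely, let γ be any loop along which there are exactly N bars, all distinct. By (P5), γ lies in W(r+δ)⊂int D. It avoids Z. By stability, the number of bars in each cluster is lower semicontinuous. The sum of these numbers is constant along γ, so each of them is constant. There are two cases.

*Some fence cluster in I_m is empty.* By (P4), γ lies in the convex set W(r+δ)∩{y_m≥r−δ}. This set misses Z, so the braid is trivial.

*No fence cluster is empty.* Since the total is N, every slit cluster has exactly one bar. By (P3), γ lies in a component U of int D∖⋃Σ_q. The complement of this open set in the sphere is connected, so U is simply connected. All points of Z in U lie in Δ.

If U does not contain Δ, it misses Z, and the braid is trivial. If U contains Δ, then U∖Z deformation retracts onto Δ∖Z, by the Schoenflies theorem. The braid is then conjugate into H by (P2). This proves part 1.

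### 5.7 Simple loops

Let l_1,l_2,l_3 be the products of the special lassos in the first three blocks. Their monodromies are d⁻¹,d,c. The product l_2l_3 surrounds a union of consecutive boxes. So it is freely homotopic in Δ∖Z to a smooth simple loop in int Δ.

Let E⊂int Δ be a smooth disc obtained by slightly shrinking the union of the boxes of the first two blocks. Its boundary has trivial monodromy. Hence the monodromy of paths outside E is invariant under homotopies, with fixed endpoints, in the larger surface Δ′=Δ∖(Z∖E).

Let h∈H. The fourth block generates H, so h is the monodromy of a based loop l that avoids E. Drag E around l by an isotopy of Δ′. This gives a diffeomorphism Φ of Δ that fixes E, Z and ∂Δ pointwise.

The loop Φ(l_3) avoids E and is homotopic to l_3 in Δ′. So it has monodromy c.

Write l_2 as a path e from the base point to ∂E, followed by a loop in E, followed by e⁻¹. In Δ′, the path Φ(e) is homotopic to l·e. So Φ(l_2) has monodromy hdh⁻¹.

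The image under Φ of the simple loop representing l_2l_3 is therefore a simple loop with braid hdh⁻¹c. It bounds a disc in Δ, which misses the focal set. This proves part 2.

All sufficiently small perturbations of ρ were allowed, so Lemma 2 gives an open set of curves. ∎

## 6. Proof of Theorem B

The standard proof of the Novikov–Boone theorem [R, Ch. 12] associates to a Turing machine a finitely presented group and a polynomial-time map from inputs to words. The word is trivial exactly when the machine halts.

Apply this to a universal machine. We obtain one group Q_0 such that every recursively enumerable language X has a polynomial-time map x↦w(x) with

x∈X ⟺ w(x)=1 in Q_0.

Take H,c,d from Theorem D, and then N and 𝒰 from Theorem C. Put β_x=β_{w(x)}∈B_N.

Suppose x∈X. By Theorems D(1) and C(2), β_x is realized simply, with smooth vines. By isotopy extension, this vineyard is strongly equivalent, through a diffeomorphism, to the smooth closure of β_x.

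Conversely, suppose some loop has vineyard strongly equivalent to the closure of β_x, even through a homeomorphism. It then has exactly N distinct bars at all times. The group of orientation-preserving homeomorphisms of a closed half-plane is contractible, by the Alexander trick. So the braid of the loop is conjugate to one of β_x^{±1}, μ(β_x)^{±1}, according to the orientations of φ and ψ_t. By Theorem C(1), this braid is conjugate into H. By Theorem D(2), w(x)=1, so x∈X. ∎

The same function ρ also gives undecidability for the persistent homology transform, which assigns to each direction the diagram of the height function.

**Corollary.** For the unknotted space curve θ↦(cos θ, sin θ, ρ(θ)), it is undecidable whether a given closed braid occurs, up to strong equivalence, along a loop of directions in S².

*Proof.* Let v be a direction. If v_3≠0, the height function is v_3F_p with p=−(v_1,v_2)/v_3. If v_3=0, it has no finite bars. So a loop with N bars stays in one open hemisphere.

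The upper hemisphere realizes exactly the braids of the family F_p. By repeated cancellation, Dgm(−F_p) is the image of Dgm(F_p) under the reflection (b,d)↦(−d,−b). So the lower hemisphere realizes exactly their mirror images. The reduction above applies unchanged. ∎
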